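\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\torus}{\mathbb T}
\newcommand{\per}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{The optimal parameter range for the Stokes-type resolvent estimate
outside a rotating obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
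\maketitle

\begin{abstract}
For linearized viscous flow around a rotating body, a resolvent estimate in
homogeneous $L^q$ Sobolev spaces is known to hold uniformly on the imaginary
axis if $q<3/2$ and the angular velocity $\omega$ stays bounded. For every
$q\in(1,\infty)$ and every exterior $C^3$ domain, we characterize the sets of
frequencies $s$ and angular velocities $\omega$ on which the estimate is
uniform. The restriction on $q$ is caused by at most five frequencies. The bound
on $\omega$ is superfluous for axisymmetric bodies, and for all other bodies its
optimal replacement is $\omega^2\lesssim1+|s|$. We also find the exact order of
the best constant if the body is axisymmetric, if $\omega$ is bounded, or if
$|s|\ge M\omega^{3/2}$. In the remaining range we prove polynomial bounds and
show by an example that the same formula can fail.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be an exterior domain, $s\in\R$ and $\omega>0$. This
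article deals with the system
\begin{equation}\label{res}
\left\{\begin{aligned}
isv+\omega(e_1\wedge v-e_1\wedge x\cdot\nabla v)-\Delta v+\nabla p&=g
&&\text{in }\Omega,\\
\Div v&=0&&\text{in }\Omega,\\
v&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
For $s\in\frac{2\pi}{\per}\Z$ it governs the Fourier coefficients of solutions to
\begin{equation}\label{tp}
\left\{\begin{aligned}
\partial_tu+\omega(e_1\wedge u-e_1\wedge x\cdot\nabla u)-\Delta u
+\nabla\mathfrak p&=f&&\text{in }\torus\times\Omega,\\
\Div u&=0&&\text{in }\torus\times\Omega,\\
u&=0&&\text{on }\torus\times\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\torus=\R/\per\Z$. These are the linearized equations of time-periodic
viscous flow around a body that spins about the $x_1$-axis with angular velocity
$\omega$. Write $Tv=isv+\omega(e_1\wedge v-e_1\wedge x\cdot\nabla v)$.
Eiter \cite{E1} proved that for $\partial\Omega\in C^3$ and
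\begin{equation}\label{old}
1<q<3/2,\qquad 0<\omega\le\omega_0,
\end{equation}
problem \eqref{res} is uniquely solvable in homogeneous Sobolev spaces, with
\begin{equation}\label{est}
\norm{Tv}_q+\norm{\nabla^2v}_q+\norm{\nabla p}_q\le K\norm g_q
\end{equation}
and $K=K(\Omega,q,\omega_0)$. He also showed that neither restriction in
\eqref{old} is needed in the whole space. Our aim is to find out exactly how far
they can be removed in an exterior domain.

The semigroup associated with \eqref{res} was constructed by Hishida \cite{H} in
$L^2$ and by Geissert, Heck and Hieber \cite{GHH} in $L^q$. Its decay was
established by Hishida and Shibata \cite{HS}, and the spectrum of its generator
was studied by Farwig, Ne\v casov\'a and Neustupa \cite{FNN}. Counterparts of
\eqref{est} for a body that also translates are due to Eiter and Kyed \cite{EK}
and Eiter \cite{E2}. The constants in \cite{HS,EK,E1,E2} depend in an unspecified
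way on an upper bound for $\omega$. Without rotation, the special role of $q<3/2$
for second derivatives is classical; see Farwig and Sohr \cite{FS} and Maremonti
and Solonnikov \cite{MS}. Fast rotation of a disk in the plane was analyzed by
Gallagher, Higaki and Maekawa \cite{GHM}. We know of no earlier result on the
size of $K$ in an exterior domain as $\omega\to\infty$.

We show that there are exactly two obstructions to a uniform estimate. The first
comes from spatial infinity. It occurs only near $s=0,\pm\omega$ if $q\ge3/2$, and
near $s=\pm2\omega$ if $q\ge3$. The second comes from the boundary. Unless the
body is axisymmetric, the drift $\omega e_1\wedge x$ crosses $\partial\Omega$ and
creates a layer of thickness $1/\omega$, as at a permeable wall \cite{TW}. For
every such body we prove that the best constant satisfies
\begin{equation}\label{rate}
K\asymp\bigl(1+\omega^2/|s|\bigr)^{2-2/q}
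\qquad\text{if }|s|\ge M(1+\omega)^{3/2}.
\end{equation}
If $\omega$ is large and $|s|<M\omega^{3/2}$, we bound $K$ from above and below,
but we do not determine its exact order.

The main difficulty is the upper bound in \eqref{rate}. For $|s|\ll\omega^2$ the
drift is not a small perturbation of the Stokes resolvent problem, even locally.
We therefore adapt a substitution from Ukai's half-space formula \cite{U} to the
surfaces parallel to $\partial\Omega$. It eliminates the pressure, and on
solenoidal fields its commutator with the drift has order zero. What remains is a
scalar equation, which can be treated by the $L^q$ energy method.

Section \ref{sec:not} fixes the notation, and Section \ref{sec:main} contains the
results. Section \ref{sec:R3} treats the whole space. In Section \ref{sec:ext} we
prove solvability in $\Omega$ and quantify the first obstruction. The upper bound
in \eqref{rate} is derived in Section \ref{sec:high}. Section \ref{sec:fast}
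provides the lower bounds for large $\omega$ and completes the analysis of
\eqref{res}. Problem \eqref{tp} is the subject of Section \ref{sec:tp}.

\section{Notation}\label{sec:not}

Throughout, $\Omega$ is an exterior domain with nonempty $C^3$ boundary $\Gamma$,
$q\in(1,\infty)$ and $q'=q/(q-1)$. Functions may be complex valued. Unless stated
otherwise, the constants implied by $\lesssim$ and $\asymp$ depend only on
$\Omega$ and $q$. The norms of $L^q(G)$ and $W^{k,q}(G)$ are $\norm\cdot_{q;G}$ and
$\norm\cdot_{k,q;G}$. The Helmholtz projections in $L^q(\R^3)$ and $L^q(\Omega)$
are $P$ and $P_\Omega$; see \cite[Section III.1]{G}. We fix a smooth function
$\chi\colon[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on
$[2,\infty)$.

Let $d$ be the signed distance to $\Gamma$, positive in $\Omega$. Fix
$z_0\in(0,1)$ such that $d$ is $C^3$ on $\{|d|\le2z_0\}$, and $R\ge1$ such that
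this set lies in the ball $B_R$ centered at $0$. We put
\[
n=\nabla d,\quad \Gamma_z=\{d=z\},\quad O_t=\{0<d<t\},\quad O=O_{z_0},\quad
\Omega_\rho=\Omega\cap B_\rho,
\]
and $w_n=n\cdot w$, $w_\tau=w-w_nn$. For $0<t\le z_0$ we have
\begin{align}
\norm{\partial_nw}_{q;\Gamma}&\lesssim t^{1/q'}\norm{\nabla^2w}_{q;O_t}
+t^{-1-1/q}\norm w_{q;O_t},\label{tr1}\\
\norm{\partial_nw}_{q;\Gamma}&\lesssim t^{1/q'}\norm{\nabla^2w}_{q;O_t}
+t^{-\max\{1/2,\,3/2-2/q\}}\norm{\nabla w}_{2;O_t}.\label{tr2}
\end{align}
Both follow by summing the rescaled trace inequality over about $t^{-2}$ cells of
size $t$, and they also hold for $q=1$. Since no nonzero affine function vanishes
on $\Gamma$, Poincar\'e's inequality yields
\begin{equation}\label{poin}
\norm w_{2,q;\Omega_{2R}}\lesssim\norm{\nabla^2w}_{q;\Omega_{2R}}
\qquad\text{if }w|_\Gamma=0.
\end{equation}

Set $b=e_1\wedge x$ and $\cR w=e_1\wedge w-b\cdot\nabla w$, so that
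$T=is+\omega\cR$. If $Q(t)$ is the rotation by the angle $t$ about $e_1$, then
$e^{t\cR}w(x)=Q(t)w(Q(t)^\top x)$. These isometries of $L^q(\R^3)^3$ commute with
$\Delta$ and $P$. We call $\Omega$ \emph{axisymmetric} if $Q(t)\Omega=\Omega$ for
all $t$. The projections
\[
\Pi_m=\frac1{2\pi}\int_0^{2\pi}e^{imt}e^{t\cR}\,dt,\qquad m\in\Z,
\]
satisfy $T\Pi_m=i(s-m\omega)\Pi_m$. If $m_0$ is an integer closest to $s/\omega$,
then
\begin{equation}\label{modes}
|s-m\omega|\,\norm{\Pi_mw}_q\le\norm{Tw}_q,\qquad
\omega\norm{w-\Pi_{m_0}w}_q\lesssim\norm{Tw}_q
\end{equation}
for $w\in W^{1,q}_{\rm loc}(\R^3)^3$. Indeed, $i\omega(w-\Pi_{m_0}w)$ is the mean
of $e^{t\cR}Tw$ against $\sum_{m\ne m_0}e^{imt}/(s/\omega-m)$, and this function
is uniformly bounded in $L^2(0,2\pi)$.

For $G=\Omega$ or $G=\R^3$, let $X^q(G)$ consist of all solenoidal
$v\in W^{2,q}_{\rm loc}(\overline G)^3$ that vanish on $\partial G$ and satisfy
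\begin{gather*}
\norm v_{X^q}\coloneqq\norm{Tv}_q+\norm{\nabla^2v}_q<\infty,\\
\nabla v\in L^{3q/(3-q)}(G)\ \text{ if }q<3,\qquad
v\in L^{3q/(3-2q)}(G)\ \text{ if }q<3/2.
\end{gather*}
This space depends on $s$ and $\omega$, and for $q<3/2$ it is the solution class
of \cite{E1}. By Sobolev's inequality \cite[Theorem II.6.1]{G}, the last two norms
are bounded by $C\norm{\nabla^2v}_q$. By \eqref{modes}, applied to the zero
extension, $\dist(s,\omega\Z)\norm v_q\lesssim\norm{Tv}_q$. Hence \eqref{est}
controls all the terms estimated in \cite[Theorem 3.1]{E1}. Pressures are
determined up to constants.

\section{Main Results}\label{sec:main}

Let $K(s,\omega)\in[1,\infty]$ be the least constant such that \eqref{est} holds
for all $v\in X^q(\Omega)$ and $\nabla p\in L^q(\Omega)^3$, where
$g=Tv-\Delta v+\nabla p$. The exceptional frequencies form the set
\[
Z_q(\omega)=\begin{cases}
\emptyset&\text{if }1<q<3/2,\\
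\{0,\pm\omega\}&\text{if }3/2\le q<3,\\
\{0,\pm\omega,\pm2\omega\}&\text{if }3\le q<\infty.
\end{cases}
\]
The first theorem replaces \eqref{old} with a necessary and sufficient condition.

\begin{thm}\label{thm:range}
Let $\Omega$ be an exterior $C^3$ domain and $q\in(1,\infty)$. Then
$K(s,\omega)<\infty$ if and only if $s\notin Z_q(\omega)$. In this case
\eqref{res} has a unique solution $v\in X^q(\Omega)$, $\nabla p\in L^q(\Omega)^3$
for every $g\in L^q(\Omega)^3$. Moreover, $K$ is bounded on a set
$\mathcal S\subset\R\times(0,\infty)$ if and only if both of the following hold:
\begin{enumerate}[label=\roman*.]
\item $q<3/2$, or $\inf_{(s,\omega)\in\mathcal S}\dist(s,Z_q(\omega))>0$;
\item $\Omega$ is axisymmetric, or
$\sup_{(s,\omega)\in\mathcal S}\omega^2/(1+|s|)<\infty$.
\end{enumerate}
\end{thm}

To quantify this, put $\sigma_j=\min\{1,\min_{|m|\le j+1}|s-m\omega|\}$ for
$j=0,1$, and
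\[
\gamma_j=\biggl(\int_1^{\sigma_j^{-1/2}}\rho^{2-(j+1)q'}\,d\rho\biggr)^{1/q'},
\qquad L=1+\gamma_0+\gamma_1,\qquad
H=\biggl(1+\frac{\omega^4}{\omega^3+s^2}\biggr)^{1/q'}.
\]
For $q<3/2$ we have $L\asymp1$. As $\sigma_0\to0$, the term $\gamma_0$ grows like
$|\log\sigma_0|^{1/3}$ if $q=3/2$ and like $\sigma_0^{-1+3/(2q)}$ if $q>3/2$.
Similarly, $\gamma_1$ is bounded if $q<3$, and it grows like $|\log\sigma_1|^{2/3}$
if $q=3$ and like $\sigma_1^{-1/2+3/(2q)}$ if $q>3$.

\begin{thm}\label{thm:sharp}
Let $\Omega$ be an exterior $C^3$ domain and $q\in(1,\infty)$.
\begin{enumerate}[label=\roman*.]
\item If $\Omega$ is axisymmetric, then $K\asymp L$ for all $s\in\R$, $\omega>0$.
\item Otherwise $K\gtrsim L+H$ for all $s\in\R$, $\omega>0$, and there is
$M=M(\Omega,q)\ge3$ such that $K\asymp L+H$ for $|s|\ge M\omega^{3/2}$. This
equivalence also holds for all $s\in\R$ and $\omega\le\omega_0$, with constants
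depending in addition on $\omega_0$.
\end{enumerate}
\end{thm}

One might expect $K\asymp L+H$ for all parameters in the second case. For $q<3/2$
this would mean $\sup_sK\asymp(1+\omega)^{1-1/q}$. The next result shows that the
growth is always polynomial, but that this guess is false.

\begin{thm}\label{thm:growth}
For every exterior $C^3$ domain, $q\in(1,\infty)$, $s\in\R$ and $\omega>0$,
\begin{equation}\label{poly}
K\lesssim L\,(1+\omega)^\beta,\qquad
\beta=\max\Bigl\{\frac2q-1,\ \frac32-\frac1q,\ \frac52-\frac3q\Bigr\}.
\end{equation}
There is an exterior $C^\infty$ domain such that, for all $q\in(1,3/2)$,
\begin{equation}\label{nozzle}
\limsup_{\omega\to\infty}\frac{\log K(0,\omega)}{\log\omega}
\ge\frac67-\frac2{7q}>1-\frac1q.
\end{equation}
\end{thm}

For $q=6/5$, for instance, the worst growth exponent among smooth bodies lies
between $13/21$ and $14/21$. Its exact value is left open.

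Finally we turn to \eqref{tp}. For $f=\sum_kf_ke^{2\pi ikt/\per}$ set
$\norm f_{\rm A}=\sum_k\norm{f_k}_{q;\Omega}$.

\begin{thm}\label{thm:tp}
Let $\Omega$ and $q$ be as in Theorem \ref{thm:range}, and $\per,\omega>0$. Let
$\emptyset\ne J\subset\Z$ satisfy $\frac{2\pi}\per J\cap Z_q(\omega)=\emptyset$.
If $\norm f_{\rm A}<\infty$ and $f_k=0$ for $k\notin J$, then \eqref{tp} has a
unique solution with $u_k=0$ for $k\notin J$ and $u_k\in X^q(\Omega)$,
$s=2\pi k/\per$, for $k\in J$. The best constant in
\[
\norm{\partial_tu+\omega\cR u}_{\rm A}+\norm{\nabla^2u}_{\rm A}
+\norm{\nabla\mathfrak p}_{\rm A}\le K_J\norm f_{\rm A}
\]
is finite and has the following properties, uniformly in $\per$ and $\omega$.
\begin{enumerate}[label=\roman*.]
\item Let $q<3/2$ and $J=\Z$. Then $K_J\asymp1$ if $\Omega$ is axisymmetric, and
$(1+\omega)^{1/q'}\lesssim K_J\lesssim(1+\omega)^\beta$ otherwise.
\item If $\Omega$ is not axisymmetric, $2\pi/\per\ge M(1+\omega)^{3/2}$ and
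$J=\Z\setminus\{0\}$, then $K_J\asymp(1+\omega^2\per)^{2/q'}$.
\end{enumerate}
\end{thm}

\section{The resolvent problem in the whole space}\label{sec:R3}

From \cite[Theorems 4.1 and 3.1]{E1} we use only the following qualitative facts,
valid for all $s\in\R$ and $\omega>0$.
\begin{enumerate}[label=(E\arabic*)]
\item For $q\in(1,\infty)$ and $g\in L^q(\R^3)^3$ there is $u\in X^q(\R^3)$ with
$(T-\Delta)u=Pg$.
\item For $q\in(1,3/2)$ and $g\in L^q(\Omega)^3$, problem \eqref{res} has a unique
solution $v\in X^q(\Omega)$, which depends continuously on $g$.
\end{enumerate}
We need the corresponding estimate in $\R^3$ also for fields that are not
solenoidal. The proof uses the change of frame of Galdi and Kyed \cite{GK}.

\begin{lem}\label{lem:R3}
If $w\in W^{2,q}_{\rm loc}(\R^3)^3$ and $\norm w_{X^q}<\infty$, then
$\norm w_{X^q}\lesssim\norm{(T-\Delta)w}_q$.
\end{lem}

\begin{proof}
Suppose that $w\in L^q$. Maximal $L^q$ regularity of the heat equation, applied to
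$\chi(\eps|t|)e^{tT}w$, gives
$\norm{\nabla^2w}_q\lesssim\norm{(T-\Delta)w}_q+\eps\norm w_q$, and we let
$\eps\to0$. By \eqref{modes} this covers $s\notin\omega\Z$, and it covers
$w-\Pi_mw$ if $s=m\omega$. In the latter case $T\Pi_mw=0$, and the
Calder\'on--Zygmund inequality applies to $\Pi_mw$.
\end{proof}

The rotation group acts on $(\mathbb C^3)^{\otimes(j+1)}$ only through the modes
$|m|\le j+1$. This is the origin of the set $Z_q(\omega)$.

\begin{lem}\label{lem:far}
Let $1<r\le q$.
\begin{enumerate}[label=\roman*.]
\item If $u\in X^r(\R^3)$ and $(T-\Delta)u\in L^q$, then $u\in X^q(\R^3)$.
\item If $s\notin Z_q(\omega)$, $u\in X^q(\R^3)$ and $(T-\Delta)u\in L^r$, then
$u\in X^r(\R^3)$.
\item If $s\notin Z_q(\omega)$ and $u\in X^q(\R^3)$, then
$\norm u_{1,q;B_{2R}}\lesssim L\norm u_{X^q}$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first two claims, let $w$ be the difference between $u$ and the solution
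that (E1) provides in the other space. Then $(i(s-m\omega)-\Delta)\Pi_mw=0$ for
all $m$. By the Fourier transform, $\Pi_mw=0$ unless $s=m\omega$, in which case
$\Pi_mw$ is a polynomial. Thus $w$ is a polynomial with $Tw=0$. As
$w\in X^q+X^r$, it is affine, it is constant if $q<3$, and it is zero if $q<3/2$.
Hence $w\in X^q(\R^3)$, and $w=0$ unless $s\in Z_q(\omega)$.

For the last claim it suffices to bound the mean of $\nabla^ju$ over $B_{2R}$ for
$j=0,1$. If $(j+1)q'>3$, this follows from Sobolev's inequality. Otherwise
$\sigma_j>0$, and the mean is the sum of the means of $\nabla^j\Pi_mu$ with
$|m|\le j+1$. For these $m$, \eqref{modes} gives
\[
\Pi_mu=Y*(\sigma_j-\Delta)\Pi_mu,\qquad
\norm{(\sigma_j-\Delta)\Pi_mu}_q\lesssim\norm u_{X^q},
\]
where $Y(x)=e^{-\sqrt{\sigma_j}|x|}/(4\pi|x|)$. The function
$\nabla^jY*1_{B_{2R}}$ is bounded by $C(1+|x|)^{-1-j}e^{-\sqrt{\sigma_j}|x|/2}$.
Its $L^{q'}$ norm is therefore at most $C(1+\gamma_j)$, and H\"older's inequality
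finishes the proof.
\end{proof}

\section{The resolvent problem in an exterior domain}\label{sec:ext}

We use a cut-off that commutes with $T$. Let $A=B_{2R}\setminus\overline{B_R}$,
and let $\zeta$ be smooth and radial, equal to $0$ near $\overline{B_R}$ and to
$1$ near $\R^3\setminus B_{2R}$. Let $\mathbb B$ be Bogovski\u\i's right inverse
of the divergence on $A$, which maps functions of mean zero in $W^{k,q}_0(A)$
boundedly into $W^{k+1,q}_0(A)^3$; see \cite[Section III.3]{G}. After averaging
its conjugates by the rotations $Q(t)$, we may assume that it commutes with them.
For $v\in X^q(\Omega)$ or $v\in X^q(\R^3)$ set
\[
\cC v=\zeta v-\mathbb B(\nabla\zeta\cdot v)\in X^q(\R^3).
\]
Then $T\cC v=\cC Tv$. If $(T-\Delta)v+\nabla p=g$ and $\int_Ap=0$, it follows that
\begin{equation}\label{cut}
\begin{gathered}
(T-\Delta)\cC v+\nabla(\zeta p)=\zeta g+E,\qquad\supp E\subset\overline A,\\
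\norm E_q\lesssim\norm{Tv}_{q;A}+\norm v_{1,q;A}+\norm{\nabla p}_{q;A}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:exist}
If $g\in L^q(\Omega)^3$ has bounded support, then \eqref{res} has a solution that
lies in $X^r(\Omega)$ for all $r\in(1,q]$. We call it the \emph{decaying
solution}. Let $K_0$ be the supremum of $\norm v_{X^q}$ over the decaying solutions
with $\norm g_q\le1$ and $\supp g\subset\overline{B_{2R}}$. If
$s\notin Z_q(\omega)$, then \eqref{res} is uniquely solvable in $X^q(\Omega)$ for
every $g\in L^q(\Omega)^3$, and $K\lesssim L(1+K_0)$.
\end{lem}

\begin{proof}
Let $r<3/2$, $r\le q$, and take $v\in X^r(\Omega)$ from (E2). Since $T$ has first
order, local regularity for the steady Stokes system
\cite[Sections IV.4, IV.5]{G} yields $v\in W^{2,q}_{\rm loc}(\overline\Omega)$
after finitely many steps. By \eqref{cut} and Lemma \ref{lem:far}.i, $v$ belongs
to $X^q(\Omega)$ and to the spaces with intermediate exponents. By (E2) it does
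not depend on $r$.

Let $s\notin Z_q(\omega)$. If $v\in X^q(\Omega)$ solves the homogeneous problem,
then $v\in X^r(\Omega)$ by \eqref{cut} and Lemma \ref{lem:far}.ii, so $v=0$. For
general $g$, extended by zero, take $u$ from (E1), and let $E$ be its error term
in \eqref{cut}. Lemmas \ref{lem:R3} and \ref{lem:far}.iii give
$\norm{\cC u}_{X^q}+\norm E_q\lesssim L\norm g_q$. Adding to $\cC u$ the decaying
solution with data $(1-\zeta)g-E$, we obtain a solution with the asserted bound.
\end{proof}

The factor $L$ cannot be improved.

\begin{lem}\label{lem:L}
For all $s\in\R$ and $\omega>0$ we have $K\gtrsim L$. In particular, $K=\infty$
for $s\in Z_q(\omega)$.
\end{lem}

\begin{proof}
Fix $j\in\{0,1\}$. We may assume $\sigma_j<R^{-2}$, so that
$\sigma_j=|s-m\omega|$ with $|m|\le j+1$. Among the solenoidal fields
\[
e_1,\quad e_2\pm ie_3,\quad e_1\wedge x,\quad x_1(e_2\pm ie_3),\quad
(x_2\pm ix_3)(e_2\pm ie_3)
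\]
there is one, say $a$, of degree $j$ with $\Pi_ma=a$. The field
$a_\rho=\curl(\chi(|x|/\rho)\,a\wedge x)/(j+2)$ equals $a$ in $B_\rho$ and satisfies
$\Pi_ma_\rho=a_\rho$. With $\nu=3-(j+1)q'$ we have
$\rho^{-2}\norm{a_\rho}_q+\norm{\nabla^2a_\rho}_q\lesssim\rho^{-\nu/q'}$.

Let $\rho$ run through $R,2R,4R,\dots$ up to $\sigma_j^{-1/2}$, or up to an
arbitrary finite bound if $\sigma_j=0$. Set $\Sigma=\sum\rho^\nu$ and
$u=\Sigma^{-1}\sum\rho^\nu a_\rho$. The functions $\nabla^2a_\rho$ have essentially
disjoint supports, and $\sum\sigma_j\rho^2\le2$. Hence $g=(T-\Delta)u$ satisfies
\[
\norm g_q\lesssim\sigma_j\norm u_q+\norm{\nabla^2u}_q\lesssim\Sigma^{-1/q'}.
\]
Let $v$ be the decaying solution with data $g|_\Omega$, and $r=\min\{q,6/5\}$.
Then $u-\cC v\in X^r(\R^3)$ solves $(T-\Delta)(u-\cC v)=P((1-\zeta)g-E)$. Since
$(1-\zeta)g-E$ is supported in $\overline{B_{2R}}$, Lemma \ref{lem:R3},
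\eqref{cut} and \eqref{poin} give $\norm{u-\cC v}_{X^r}\lesssim K\norm g_q$. But
$u-\cC v=a$ in $B_R$, so Sobolev's inequality shows $1\lesssim K\Sigma^{-1/q'}$.
This implies $K\gtrsim\gamma_j$.
\end{proof}

Next we reduce \eqref{est} to an estimate of the wall stress
\[
h=\partial_nv|_\Gamma .
\]
It is tangential because $\Div v=0$ and $v|_\Gamma=0$. Let $N(x)=1/(4\pi|x|)$, let
$S\varphi=N*(\varphi\delta_\Gamma)$ be the single layer potential, and let $D$ be
the operator on $\Gamma$ with kernel $\partial_{n(y)}N(x-y)$. We recall from
\cite{FJR} that the nontangential maximal function of $\nabla S\varphi$ is bounded
in $L^q(\Gamma)$ by $C\norm\varphi_{q;\Gamma}$, that the classical jump relations
hold almost everywhere, and that $D$ is compact in $L^q(\Gamma)$. Since $\Omega$
is connected, the operator $D-\frac12$ of the interior Dirichlet problem is
invertible.

\begin{lem}\label{lem:p}
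Let $v\in X^q(\Omega)$ solve \eqref{res}, and extend $v,p,g$ by zero. Then
\begin{equation}\label{ext}
(T-\Delta)v+\nabla p=g+f\delta_\Gamma\quad\text{in }\R^3,\qquad f=pn-h.
\end{equation}
If $g=P_\Omega g$, then $p$ can be normalized such that $p=-\Div Sf$ and
\[
\norm f_{q;\Gamma}+\norm p_{q;\Omega_{2R}}\lesssim\norm h_{q;\Gamma},\qquad
|\nabla p|\lesssim d^{-3}\norm h_{q;\Gamma}\quad\text{in }\Omega.
\]
\end{lem}

\begin{proof}
Integration by parts gives \eqref{ext}. If $g=P_\Omega g$, its divergence reads
$\Delta p=\Div(f\delta_\Gamma)$. Thus $p+\Div Sf$ is harmonic in $\R^3$. Its
gradient lies in $L^q$ near infinity, so it equals a constant $c$. Since $\Div Sn$
is the indicator function of the body, replacing $p$ with $p-c$ in $\Omega$ gives
$p=-\Div Sf$. The limit of this identity from inside the body is
$0=(D-\frac12)p+\mathrm{p.v.}\Div Sh$, where the last term has no jump since
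$h_n=0$. Hence $\norm p_{q;\Gamma}\lesssim\norm h_{q;\Gamma}$, and the other bounds
follow from $p=-\Div Sf$.
\end{proof}

From now on we set
\[
\mu=1+\omega+|s|^{1/2}.
\]

\begin{lem}\label{lem:stress}
Every solution $v\in X^q(\Omega)$ of \eqref{res} satisfies
\begin{equation}\label{stress}
\norm v_{X^q}\lesssim\norm g_q+\mu^{1/q'}\norm h_{q;\Gamma}.
\end{equation}
\end{lem}

\begin{proof}
We may assume $g=P_\Omega g$. Denote the right-hand side of \eqref{stress} by $Y$.
Let $N_\mu=\chi(2\mu|x|/z_0)N$, so that $-\Delta N_\mu=\delta_0-\varphi_\mu$ with
$\varphi_\mu$ smooth, and put $W=N_\mu*(f\delta_\Gamma)$. The kernels
$\varphi_\mu$, $\mu\nabla N_\mu$ and $\mu^2N_\mu$ are bounded by $C\mu|x|^{-2}$ and
vanish for $|x|\ge z_0/\mu$. By Schur's test they map $L^q(\Gamma)$ to
$L^q(\Gamma_z)$ with norm at most $C\mu\log(2/(\mu|z|))$ for $|z|<z_0/\mu$.
Integration in $z$ gives
\[
\norm{\varphi_\mu*(f\delta_\Gamma)}_q+\mu\norm{\nabla W}_q+\mu^2\norm W_q
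\lesssim\mu^{1/q'}\norm f_{q;\Gamma}\lesssim Y.
\]
As $\supp W\subset\{|d|\le z_0\}$, we also have
$\norm{TW}_q+\norm{\nabla^2PW}_{q;\R^3\setminus B_R}\lesssim Y$.

By Lemma \ref{lem:p}, $(T-\Delta)v=g+P(f\delta_\Gamma)$. Therefore $u=v-PW$ solves
\[
(T-\Delta)u=P\bigl(g+\varphi_\mu*(f\delta_\Gamma)-TW\bigr)\quad\text{in }\R^3.
\]
Elliptic regularity gives $u\in W^{2,q}_{\rm loc}(\R^3)$, and Lemma \ref{lem:R3}
gives $\norm u_{X^q}\lesssim Y$. Since $u=-PW$ in the body, Poincar\'e's inequality
yields $\norm u_{1,q;B_{2R}}\lesssim Y$. Consequently
\[
\norm{Tv}_q+\norm{\nabla^2v}_{q;\R^3\setminus B_R}+\norm v_{1,q;\Omega_{2R}}
\lesssim Y.
\]
We conclude with the local Stokes estimate \cite[Sections IV.4, IV.5]{G}
\[
\norm{\nabla^2v}_{q;\Omega_R}\lesssim\norm{g-Tv}_q+\norm v_{1,q;\Omega_{2R}}
+\norm p_{q;\Omega_{2R}}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:K0}
For all $s\in\R$ and $\omega>0$ we have $K_0\lesssim\mu^\beta$.
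\end{lem}

\begin{proof}
A solution $v\in X^{6/5}(\Omega)$ has $v\in L^6$, $\nabla v\in L^2$ and, after
normalization, $p\in L^2$. We may thus integrate by parts, using radial cut-off
functions, which commute with $T$. Since $T$ is skew-symmetric, we get
\begin{equation}\label{energy}
\norm{\nabla v}_2^2=\re\int_\Omega g\cdot\overline v\,dx,\qquad
\norm v_6+\norm{\nabla v}_2\lesssim\norm g_{6/5}.
\end{equation}
Let $t=c/\mu$ with $c=c(\Omega,q)$ small. Inserting \eqref{tr2} into \eqref{stress}
and absorbing, we find
\begin{equation}\label{XL2}
\norm v_{X^q}\lesssim\norm g_q+\mu^{\max\{3/2-1/q,\,5/2-3/q\}}\norm{\nabla v}_2.
\end{equation}
Together with \eqref{energy} this proves the lemma for $q\ge6/5$.

For $q<6/5$ we use \eqref{tr1} instead and obtain
$\norm v_{X^q}\lesssim\norm g_q+\mu^2\norm v_{q;O_t}$. By (E2) we may assume that
$g$ is bounded. Let $\varphi$ be supported in $\overline{O_t}$ with
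$\norm\varphi_{q'}=1$, and let $w$ be the decaying solution with data $\varphi$ and
with $-T$ in place of $T$. This merely reverses the sign of $s$ and the
orientation of the axis. By \eqref{energy} and Poincar\'e's inequality in $O_t$,
\[
\norm{\nabla w}_2\lesssim t\norm\varphi_2\lesssim\mu^{-3/2+1/q'}.
\]
Now \eqref{XL2}, with the exponent $q'>6$, gives
$\norm{\nabla^2w}_{q'}\lesssim\mu^{1-2/q'}$. By the Gagliardo--Nirenberg inequality
and \eqref{poin},
\[
\norm w_{q';\Omega_{2R}}\lesssim\mu^{-2}\norm{\nabla^2w}_{q'}
+\mu^{1/2-3/q'}\norm w_6\lesssim\mu^{-1-2/q'}.
\]
Since $\int v\cdot\overline\varphi=\int g\cdot\overline w$, it follows that
$\mu^2\norm v_{q;O_t}\lesssim\mu^{2/q-1}\norm g_q$.
\end{proof}

\section{The resolvent problem at high frequencies}\label{sec:high}

This section is devoted to the following estimate.

\begin{thm}\label{thm:high}
There is $M_0=M_0(\Omega,q)\ge1$ such that $K\lesssim H$ whenever
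$|s|\ge M_0(1+\omega)^{3/2}$.
\end{thm}

In a half-space, the combination $v'+\nabla'|\nabla'|^{-1}v_3$ vanishes on
gradients of decaying harmonic functions \cite{U}. Its analogue in $O$ is
\[
Uw=(w+2\cG w_n)_\tau,\qquad
\cG\varphi(x)=\mathrm{p.v.}\int_{\Gamma_{d(x)}}\nabla N(x-y)\varphi(y)\,dS(y).
\]

We use the following theorem of Coifman, McIntosh, Meyer and David
\cite{CMM,CDM}. Let $l\ge0$, let $k\in C^\infty(\R^3\setminus\{0\})$ be homogeneous
of degree $-2-l$ with $k(-x)=(-1)^{l+1}k(x)$, and let $A_1,\dots,A_l$ be Lipschitz
functions. Then the truncations of the kernel
\[
k(x-y)\prod_{i=1}^l\bigl(A_i(x)-A_i(y)\bigr)
\]
define operators on $L^q(\Gamma_z)$ that are bounded uniformly in the truncation
and in $z\in[0,z_0]$. We call a kernel \emph{admissible} if, up to an error
$O(|x-y|^{-1})$, it is a finite sum of such kernels multiplied by bounded functions
of $x$ and of $y$.

\begin{lem}\label{lem:U}
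The operator $U$ is bounded in $W^{k,q}(O)^3$ for $k=0,1,2$. There is
$z_1\in(0,z_0/3]$ such that the following holds for all solenoidal
$v\in W^{2,q}(O)^3$ with $v|_\Gamma=0$, and all $p$ that are harmonic in $\Omega$
and vanish at infinity:
\begin{enumerate}[label=\roman*.]
\item $Uv=0$ and $\partial_nUv=\partial_nv$ on $\Gamma$;
\item $\norm{[\Delta,U]v}_{q;O}\lesssim\norm v_{1,q;O}$ and
$\norm{[\cR,U]v}_{q;O}\lesssim\norm v_{q;O}$;
\item $\norm{U\nabla p}_{q;O}\lesssim\norm p_{q;O}$;
\item $\norm v_{q;O_{z_1}}\lesssim\norm{Uv}_{q;O_{z_1}}$.
\end{enumerate}
\end{lem}

\begin{proof}
All differentiations of kernels below are carried out after multiplication by
$1-\chi(|x-y|/\eps)$. Derivatives falling on this factor produce kernels of size
$O(\eps^{-2})$ supported in $|x-y|\le2\eps$. These define uniformly bounded
operators, so the estimates persist as $\eps\to0$.

\emph{Commutators.} Let $X$ be a $C^2$ vector field such that $X\cdot n$ is
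constant. Its flow maps level surfaces of $d$ to level surfaces. Identifying $X$
with $X\cdot\nabla$, we obtain from the transport formula that $[X,\cG]$ has the
kernel
\[
\nabla^2N(x-y)\bigl(X(x)-X(y)\bigr)+\nabla N(x-y)\Div_\tau X(y),
\]
where $\Div_\tau$ is the surface divergence. This kernel is admissible. The same
formula shows that the commutator of $[X,\cG]$ with a second such field has an
admissible kernel. We apply this to $X_0=n$ and $X_i=(e_i)_\tau$, $i=1,2,3$. These
fields span $\R^3$, and $\Delta-\sum_{i=0}^3X_i^2$ has first order with $C^1$
coefficients. Since $n\in C^2$ and $[X^2,\cG]=2[X,\cG]X+[X,[X,\cG]]$, the
boundedness of $U$ and the first estimate in ii.\ follow.

Both $v_n$ and $\partial_nv_n$ vanish on $\Gamma$. Thus $v_n$ is a $W^{2,q}$ limit of
functions vanishing near $\Gamma$, and so is $\cG v_n$. This proves i.

For the second estimate in ii., only $[b\cdot\nabla,\cG]v_n$ needs attention. We
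write
\[
[b\cdot\nabla,\cG]v_n=[b_\tau\cdot\nabla,\cG]v_n+b_n[\partial_n,\cG]v_n
+[b_n,\cG]\partial_nv_n.
\]
The first two terms have been treated. In the third we insert
$\partial_nv_n=-\Div_\tau v_\tau-v_n\Div n$ and integrate by parts on $\Gamma_z$.
The resulting kernel is the tangential $y$-gradient of
$(b_n(x)-b_n(y))\nabla N(x-y)$, which is admissible.

\emph{Proof of iii.} Let $S_z$ and $D_z$ be the layer operators of $\Gamma_z$,
$z>0$. Green's formula in $\{d>z\}$ gives $p+2S_z\partial_np=2D_zp$ on $\Gamma_z$.
Hence $U\nabla p=2\nabla_\tau D_zp$. The kernel of $4\pi\nabla_\tau D_z$ is the
part tangential at $x$ of
\[
\frac{n(y)-n(x)}{|x-y|^3}-3\,\frac{n(y)\cdot(x-y)}{|x-y|^5}\,(x-y).
\]
The trapezoidal rule, applied to $d(x)-d(y)=0$, gives
\[
n(y)\cdot(x-y)=\tfrac12\bigl(n(y)-n(x)\bigr)\cdot(x-y)+O(|x-y|^3).
\]
So this kernel is admissible as well.

\emph{Proof of iv.} Pull $v$ back to $\Gamma\times(0,t)$ by the Piola transform of
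$(\xi,z)\mapsto\xi+zn(\xi)$. This gives a tangential field $w$ and a scalar $a$ with
\[
\partial_za+\Div_\tau w=0,\qquad a|_{z=0}=0,\qquad
|w-v_\tau|+|a-v_n|\lesssim t|v|.
\]
In this step, $\norm\cdot$ is the $L^q$ norm over $0<z<t$. Set
$y=w+2\nabla_\tau Sa$, where $S$ acts on the fixed surface $\Gamma$. Since
$[\partial_n,\cG]$ is bounded on each level surface,
$\norm{y-Uv}\lesssim t\norm v$. Moreover $\norm w\lesssim\norm y+\norm a$. It thus
suffices to show $\norm a\lesssim\norm y$ uniformly for small $t$.

Consider first $\R^2$ in place of $\Gamma$, and allow $\partial_za+\Div w=e$. Then
$y=w+\nabla|\nabla|^{-1}a$ and $(\partial_z+|\nabla|)a=e-\Div y$. The symbol
$\xi/(i\eta+|\xi|)$ satisfies the Marcinkiewicz condition, and the Poisson
semigroup is contractive. Hence
\begin{equation}\label{flat}
\norm a\le C_q\norm y+t\norm e.
\end{equation}

On $\Gamma$, choose nonnegative $C^1$ functions $\psi_l$ with $\sum\psi_l^q=1$,
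each supported in a ball of small radius $\delta^2$ centered on $\Gamma$. Use the
graph chart of radius $\delta$ over the tangent plane at the center. Consider the
operators $2\nabla_\tau S$ and $\nabla|\nabla|^{-1}$ on functions supported in
$\supp\psi_l$. Inside the chart they differ by $O(\delta)$ in norm, by the theorem
quoted above, because the graph has slope $O(\delta)$. Outside the chart each has
norm $O(\delta^{2/q'})$ by H\"older's inequality. Applying \eqref{flat} to
$(\psi_la,\psi_lw)$, we get
\[
\norm{\psi_la}\lesssim\norm{\psi_ly}
+(\delta+\delta^{2/q'})(\norm{\psi_la}+\norm{\psi_lw})
+\norm{[\psi_l,\nabla_\tau S]a}+C_\delta t\norm w.
\]
The commutator is weakly singular, hence compact in $L^q(\Gamma)$. Furthermore,
$\norm{a(\cdot,z)}_{W^{-1,q}(\Gamma)}\le\int_0^z\norm w_{q;\Gamma}$. By Ehrling's
lemma the commutator term is at most $\eta\norm a+C_{\eta,\delta}t\norm w$ for
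every $\eta>0$. We sum the $q$-th powers over $l$ and choose first $\delta$, then
$\eta$, then $t$ small. This yields $\norm a\lesssim\norm y$.
\end{proof}

For the resulting scalar equation, oscillation in time acts as a damping of
strength
\[
\Lambda=\min\{|s|,\,s^2/\omega^2\}.
\]

\begin{lem}\label{lem:scalar}
Let $s\ne0$, let $y\in W^{2,q}(O)$ vanish on $\partial O$, and put
$F=(is-\omega b\cdot\nabla-\Delta)y$. Then, for $0<t\le z_0$,
\[
\Lambda\norm y_{q;O}\lesssim\norm F_{q;O},\qquad
\norm y_{q;O_t}\lesssim t^{2/q}\Lambda^{-1/q'}\norm F_{q;O}.
\]
\end{lem}

\begin{proof}
By density we may assume $y\in C^2(\overline O)$. Let $\rho=(|y|^2+\eps^2)^{1/2}$,
and test the equation with $\rho^{q-2}\overline y$. The drift does not contribute to
the real part, since $\Div b=0$ and $\rho=\eps$ on $\partial O$. Hence
\[
\min\{1,q-1\}\int_O\rho^{q-2}|\nabla y|^2\le I\coloneqq\norm F_q\norm\rho_q^{q-1}.
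\]
With $I_0=\int_O\rho^{q-2}|y|^2$, the imaginary part gives
$|s|I_0\lesssim I+\omega(II_0)^{1/2}$, so that $\Lambda I_0\lesssim I$. The first
claim follows as $\eps\to0$. Poincar\'e's inequality for $\rho^{q/2}-\eps^{q/2}$
in $O_t$ gives, in the limit, $\norm y_{q;O_t}^q\lesssim t^2\norm F_q\norm y_q^{q-1}$.
This implies the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
If $|s|\ge\omega^2$, then $\Lambda=|s|\asymp\mu^2$. Otherwise
$\Lambda=s^2/\omega^2\ge M_0^2\omega$ and $\mu\asymp\omega$. In both cases
\[
\epsilon_0\coloneqq\mu/\Lambda\lesssim M_0^{-1/2},\qquad
H\asymp(\mu^2/\Lambda)^{1/q'}\le\mu^2/\Lambda.
\]
Let $v\in X^q(\Omega)$ solve \eqref{res}. We may assume $g=P_\Omega g$ and
normalize $p$ as in Lemma \ref{lem:p}. Put
\[
\cF=\norm g_q+(1+\omega)\norm v_{q;O}+\norm{\nabla v}_{q;O}+\norm h_{q;\Gamma}.
\]
We have $(T-\Delta)Uv=Ug-U\nabla p+[\omega\cR-\Delta,U]v$. By Lemmas \ref{lem:U}
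and \ref{lem:p}, the field $y=\chi(3d/z_0)Uv$ therefore satisfies
\[
\norm{(is-\omega b\cdot\nabla-\Delta)y}_{q;O}\lesssim\cF,\qquad
y|_{\partial O}=0,\qquad\partial_ny|_\Gamma=h.
\]
Also $\norm{\nabla^2y}_{q;O}\lesssim\norm v_{X^q}$ by \eqref{poin}. Lemma
\ref{lem:scalar} and \eqref{tr1} with $t=c/\mu$ give
\[
\mu^{1/q'}\norm h_{q;\Gamma}\lesssim c^{1/q'}\norm v_{X^q}
+C_c\,(\mu^2/\Lambda)^{1/q'}\cF.
\]
For small $c=c(\Omega,q)$, this and \eqref{stress} imply
\begin{equation}\label{XF}
\norm v_{X^q}\lesssim H\cF,\qquad\norm h_{q;\Gamma}\lesssim\epsilon_0^{1/q'}\cF.
\end{equation}

It remains to prove $\cF\lesssim\norm g_q$. Lemmas \ref{lem:scalar} and
\ref{lem:U}.iv yield $\Lambda\norm v_{q;O_{z_1}}\lesssim\cF$. Away from $\Gamma$,
consider $w=(1-\chi(2d/z_1))v$, extended by zero. The pointwise bound for
$\nabla p$ shows $\norm{(T-\Delta)w}_q\lesssim\cF$, whence
$\norm w_{X^q}\lesssim\cF$ by Lemma \ref{lem:R3}. Since $isw=Tw-\omega\cR w$,
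interpolation gives
\[
|s|\,\norm w_{q;B_R}\lesssim\cF+\omega\norm w_{q;B_R}
+\omega\bigl(\cF\norm w_{q;B_R}\bigr)^{1/2}.
\]
For large $M_0$ this implies $\Lambda\norm w_{q;B_R}\lesssim\cF$. Altogether,
$\Lambda\norm v_{q;O}\lesssim\cF$. By interpolation, \eqref{poin} and \eqref{XF},
\[
(1+\omega)\norm v_{q;O}+\norm{\nabla v}_{q;O}
\lesssim\bigl(\mu/\Lambda+(H/\Lambda)^{1/2}\bigr)\cF\lesssim\epsilon_0\cF.
\]
Thus $\cF\lesssim\norm g_q+(\epsilon_0+\epsilon_0^{1/q'})\cF$, and the last term is
absorbed if $M_0$ is large. Now \eqref{XF} gives $\norm v_{X^q}\lesssim H\norm g_q$,
and the equation bounds $\nabla p$.
\end{proof}

\section{The resolvent problem for fast rotation}\label{sec:fast}

We first show that the factor $H$ is unavoidable. Let $(x_1,r,\theta)$ be
cylindrical coordinates, so that $b\cdot\nabla=\partial_\theta$.

\begin{lem}\label{lem:H}
If $\Omega$ is not axisymmetric, then $K\gtrsim H$ for all $s\in\R$ and $\omega>0$.
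\end{lem}

\begin{proof}
Put $\kappa=1+|s|/\omega$ and $\lambda=\omega+\kappa^2$. We may assume that $\omega$
is large and $\kappa\le\omega$, since otherwise $H\lesssim1$. Then
$H\asymp(\omega^2/\lambda)^{1/q'}$.

The function $b_n$ does not vanish identically on $\Gamma$, and $\int_\Gamma b_n=0$.
So $b_n(x_0)>0$ for some $x_0\in\Gamma$. This point lies off the axis, and
$n(x_0)\wedge e_1\ne0$. Fix a real smooth function $a$ with $a(x_0)=1$, supported in
a small ball that avoids the axis and in which $b_n>0$. Define
\[
\vartheta=\frac s\omega\,\theta\pm\kappa x_1,\qquad
\ell=\frac{z_0\omega}{2\lambda},\qquad
u=\frac1\kappa\,\chi(d/\ell)\,\nabla d\wedge\nabla(ae^{i\vartheta}).
\]
The field $u$ is solenoidal and tangential on $\Gamma$, where
$|u|\ge\kappa^{-1}|a|\,|n\wedge\nabla\vartheta|$. By the parallelogram identity, one
choice of the sign gives
\[
\int_\Gamma b_n|u|^2\ge\int_\Gamma b_na^2|n\wedge e_1|^2\gtrsim1.
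\]
Moreover, $u$ is the product of $\chi(d/\ell)e^{i\vartheta}$ and a field that is
uniformly bounded in $C^2$. Since $(is-\omega\partial_\theta)e^{i\vartheta}=0$ and
$1/\ell\lesssim\kappa$, the field $g=(T-\Delta)u$ satisfies
\[
\norm g_q+\norm{\nabla^2u}_q\lesssim(\omega/\ell+\kappa^2)\ell^{1/q}
\lesssim\lambda^{1/q'}\omega^{1/q}.
\]

Let $v$ be the decaying solution with data $g$, and $w=v-u$. Then
$(T-\Delta)w+\nabla p=0$ and $w=-u$ on $\Gamma$. We test with $\overline w$. The
pressure drops out because $w_n=0$ on $\Gamma$, and we obtain
\[
\norm{\nabla w}_2^2+\frac\omega2\int_\Gamma b_n|u|^2
=\re\int_\Gamma\partial_nw\cdot\overline u
\lesssim t^{-1/2}\norm{\nabla w}_2+t^{1/q'}\norm{\nabla^2w}_q.
\]
Here we used \eqref{tr2} with exponent $1$ and H\"older's inequality. Therefore
$\omega\lesssim1/t+t^{1/q'}\norm{\nabla^2w}_q$. Choosing $t=C/\omega$ with a large
constant $C$, we arrive at
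\[
\omega^{1+1/q'}\lesssim\norm{\nabla^2w}_q\lesssim K\lambda^{1/q'}\omega^{1/q},
\]
which is the claim.
\end{proof}

The domain in \eqref{nozzle} comes very close to the axis at a sequence of points.
Near each of them, the part of space never reached by the rotating body forms a
narrow nozzle. A force of small norm in such a nozzle produces a large wall stress.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
For \eqref{poly} we may assume $L<\infty$. If $|s|\le M_0(1+\omega)^{3/2}$, then
$\mu\lesssim1+\omega$, and Lemmas \ref{lem:exist} and \ref{lem:K0} apply. Otherwise
Theorem \ref{thm:high} gives $K\lesssim H\le(1+\omega)^{1/q'}$.

\emph{The domain and the force.} Define a smooth function $\varrho$ near $0$ by
\[
\varrho(x_1)=0\quad(x_1\le0),\qquad
\varrho(x_1)=e^{-\tau^2}\sin^2(\pi\tau)+e^{-\tau^3}\quad(x_1=e^{-\tau}).
\]
Let $\Omega$ be a smooth exterior domain that coincides with
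$\{x_2>-\varrho(x_1)\}$ near the origin. Let $s=0$, and for large $j\in\mathbb N$ set
\[
\eps=e^{-j^3},\quad\omega=\eps^{-7/2}e^{j^{5/2}},\quad
a_0=e^{-j},\quad a_1=e^{-j-1},\quad r_0=a_0/100.
\]
We write $\lessapprox$ for an inequality up to a factor $e^{Cj^2}$. From the
formula for $\varrho$ we read off, for $i=0,1$,
\begin{equation}\label{rho}
\begin{aligned}
\varrho&\le2\eps&&\text{if }|x_1-a_i|\le\sqrt\eps,\\
\varrho&\le r/2&&\text{if }|x_1-a_i|\le2r\text{ and }\sqrt\eps\le r\le2r_0,\\
\varrho&\le r_0/2&&\text{if }0\le x_1\le2a_0,\\
\varrho&\gtrapprox\eps+(x_1-a_0)^2&&\text{if }|\tau-j|\le1/2.
\end{aligned}
\end{equation}
Fix smooth nondecreasing functions $\alpha$ and $m_1$ with $\alpha=0$ on
$(-\infty,-1]$, $\alpha=1$ on $[1,\infty)$, $m_1=1$ on $[0,1]$ and $m_1(r)=r$ for
$r\ge2$. With $m(r)=\sqrt\eps\,m_1(r/\sqrt\eps)$ define
\[
\varphi=\chi\Bigl(\frac r{r_0}\Bigr)\alpha\Bigl(\frac{x_1-a_1}{m(r)}\Bigr)
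\alpha\Bigl(\frac{a_0-x_1}{m(r)}\Bigr),\qquad
g=\chi\Bigl(\frac r{4\eps}\Bigr)\nabla\varphi,\qquad G=\nabla\varphi-g.
\]
Then $|\nabla^k\varphi|\lesssim\rho^{-k}$ for $k=1,2$, where
$\rho(x)=\sqrt\eps+\min_i|x-a_ie_1|$. For $r\le\sqrt\eps$ the function $\varphi$
depends only on $x_1$. The force $g$ has size $\eps^{-1/2}$ on a set of volume
$O(\eps^{5/2})$, so
\begin{equation}\label{gsmall}
\norm g_q\lesssim\eps^{5/(2q)-1/2},\qquad\norm g_2\lesssim1.
\end{equation}
Let $v$ be the decaying solution. It is real and lies in $X^2(\Omega)$.

\emph{The energy is small.} By \eqref{rho}, $r\ge2\varrho(x_1)$ on $\supp G$. Hence
$x_2\ge-r/2$ on $\Omega\cap\supp G$. Fix a smooth $2\pi$-periodic function
$\Theta(\theta)$ with $\Theta'=1$ wherever $x_2\ge-r/2$, and put $\Psi=\Theta G$.
Then $\cR\Psi=-G$ in $\Omega$, and $\Div\Psi=\Theta(1-\chi(r/(4\eps)))\Delta\varphi$.
Thus
\[
|\Psi|\lesssim\rho^{-1},\qquad|\Div\Psi|\lesssim\rho^{-2},\qquad
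|\nabla\Psi|\lesssim(r\rho)^{-1}1_{\{r\ge4\eps\}},
\]
and in particular $\norm\Psi_2\lesssim1$ and
$\norm{\nabla\Psi}_2\lessapprox\eps^{-1/4}\le\omega^{1/2}$. By \eqref{energy},
\[
\int\cR v\cdot\Psi=\int v\cdot G=-\int v\cdot g=-\norm{\nabla v}_2^2.
\]
We test \eqref{ext} with $\Psi$, using the data $P_\Omega g$ and the pressure
$p=-\Div Sf$. Since $\int|x-y|^{-2}\rho(x)^{-2}\,dx\lesssim\rho(y)^{-1}$, both the
pressure term and the boundary term are bounded by
$C\int_\Gamma|f|/\rho\lessapprox\norm h_{2;\Gamma}$. By \eqref{tr2} with
$t=1/\omega$ and \eqref{XL2}, both with exponent $2$, we have
$\norm h_{2;\Gamma}\lesssim1+\omega^{1/2}\norm{\nabla v}_2$. It follows that
$\omega\norm{\nabla v}_2^2\lessapprox1+\omega^{1/2}\norm{\nabla v}_2$, that is,
\begin{equation}\label{small}
\eps^{-7/4}\norm{\nabla v}_2\lessapprox e^{-j^{5/2}/2}.
\end{equation}

\emph{The wall stress is not small.} Let
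\[
\psi=\chi(4|\tau-j|)\,\chi(r/r_0)\bigl(1-\chi(4r/\varrho(x_1))\bigr),\qquad
\Phi=\nabla\psi\wedge\nabla\theta.
\]
The field $\Phi$ is smooth, compactly supported and solenoidal, and $\cR\Phi=0$. In
the region $\{r\ge\varrho/2\}$, which contains $\Gamma\cap\supp\Phi$, it is
supported where $r\gtrapprox1$. So $|\Phi|+|\nabla\Phi|\lessapprox1$ there. For
$r\le\varrho/2$ we have $|\nabla\Phi|\lessapprox\varrho^{-3}$. By \eqref{rho},
\[
\norm{\nabla\Phi}_2^2\lessapprox1+\int_{|\tau-j|\le1/2}\varrho^{-4}\,dx_1
\lessapprox\eps^{-7/2}.
\]
The supports of $g$ and $\Phi$ meet only where $|x_1-a_0|\le\sqrt\eps$ and
$r\le\varrho/2$. There $g=\partial_1\varphi\,e_1$ and $\Phi\cdot e_1=\partial_r\psi/r$,
whence $\int g\cdot\Phi=-2\pi$.

Now we test \eqref{ext} with $\Phi$, this time for the data $g$. By Lemma
\ref{lem:p} and the trace theorem for the potential of $g-P_\Omega g$, the pressure
can be normalized such that $\norm f_{q;\Gamma}\lesssim\norm h_{q;\Gamma}+\norm g_q$.
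We obtain
\[
1\lessapprox\eps^{-7/4}\norm{\nabla v}_2+\norm h_{q;\Gamma}+\norm g_q.
\]
Insert \eqref{tr2} with $t=\eps^{7/2}$. By \eqref{gsmall} and \eqref{small}, all
terms except $t^{1/q'}\norm{\nabla^2v}_q$ tend to zero faster than any $e^{-Cj^2}$.
Therefore $\norm{\nabla^2v}_q\gtrapprox\eps^{-7/(2q')}$, and
\[
K(0,\omega)\gtrapprox\eps^{-3+1/q}=\omega^{\frac67-\frac2{7q}+o(1)}
\qquad\text{as }j\to\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The lower bounds are Lemmas \ref{lem:L} and \ref{lem:H}. For bounded $\omega$, the
upper bounds follow from \eqref{poly}. For $\omega\ge1$ and
$|s|\ge3M_0\omega^{3/2}$, Theorem \ref{thm:high} applies. This proves ii.\ with
$M=3M_0$.

It remains to treat axisymmetric $\Omega$ for $\omega\ge\omega_1$, where
$\omega_1=\omega_1(\Omega,q)\ge2$ will be large. By Solonnikov's theorem \cite{S},
see also \cite{MS},
\[
\norm{\partial_tW}_q+\norm{\nabla^2W}_q\lesssim
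\norm{P_\Omega(\partial_tW-\Delta W)}_q\quad\text{on }(0,1)\times\Omega
\]
for all solenoidal $W\in W^{1,q}(0,1;L^q)\cap L^q(0,1;W^{2,q})$ that vanish on
$\Gamma$ and at $t=0$. By the symmetry of $\Omega$ we may take $W=te^{tT}v$. Every
solution $v\in X^q(\Omega)\cap L^q(\Omega)^3$ of \eqref{res} thus satisfies
\begin{equation}\label{sol}
\norm v_{X^q}\lesssim\norm g_q+\norm v_q.
\end{equation}
Now let $v\in X^q(\Omega)$ be any solution, and let $m$ be an integer closest to
$s/\omega$. Then $\Pi_mv$ solves \eqref{res} with data $\Pi_mg$. By \eqref{modes},
estimate \eqref{sol} applies to $v-\Pi_mv$, and its last term is absorbed if
$\omega_1$ is large. The same holds for $\Pi_mv$ if $|s-m\omega|\ge\omega_1/2$.
Otherwise we note that $\Pi_mv$ also solves \eqref{res} with the parameters
$s'=s-m\omega+m\omega_1$ and $\omega_1$. Here $L(s',\omega_1)=L(s,\omega)$, because
$|s-l\omega|\ge1$ and $|s'-l\omega_1|\ge1$ for all $l\ne m$. So \eqref{poly} gives
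$\norm{\Pi_mv}_{X^q}\lesssim L\norm g_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
We have $L<\infty$ exactly for $s\notin Z_q(\omega)$. The first two assertions thus
follow from Lemmas \ref{lem:exist} and \ref{lem:L} and from \eqref{poly}.
Condition i.\ says that $L$ is bounded on $\mathcal S$, and $H$ is bounded on
$\mathcal S$ if and only if $\omega^2/(1+|s|)$ is. In the latter case there is
$\omega_0$ such that every point of $\mathcal S$ satisfies $\omega\le\omega_0$ or
$|s|\ge M\omega^{3/2}$. Theorem \ref{thm:sharp} now yields both necessity and
sufficiency.
\end{proof}

\section{The time-periodic problem}\label{sec:tp}

As in \cite{E1}, problem \eqref{tp} is solved one Fourier mode at a time.

\begin{proof}[Proof of Theorem \ref{thm:tp}]
For $k\in J$, Theorem \ref{thm:range} provides a unique solution
$(u_k,\nabla\mathfrak p_k)$ of \eqref{res} with $s=2\pi k/\per$ and $g=f_k$. It
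also shows that $\sup_{k\in J}K(2\pi k/\per,\omega)$ is finite. Summing
\eqref{est} over $k$ and using \eqref{poin}, we obtain a solution of \eqref{tp}.
Data with a single mode show that $K_J$ equals this supremum.

For $q<3/2$ we have $L\asymp1$ and $H(0,\omega)=(1+\omega)^{1/q'}$, so i.\ follows
from Theorem \ref{thm:sharp} and \eqref{poly}. In the situation of ii., all relevant
frequencies satisfy $L=1$ and $K\asymp H\asymp(1+\omega^2/|s|)^{2/q'}$. The last
expression is largest for $k=\pm1$.
\end{proof}

\end{document}
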